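\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Removing a sheet from a branched cover of $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mukherjea's theorem on covering moves in a fixed degree $d$. Working directly with a link diagram, we show that for $d\geq4$ a trivial sheet can be split off any connected simple branched cover of $S^3$ by isotopy, moves N, and two moves C. Induction on $d$ then leaves only Piergallini's theorems on 3-fold covers. The reduction uses no generators for the liftable braid group and no Kirby calculus.
\end{abstract}

\section{Introduction}

By the theorem of Hilden \cite{Hil74}, Hirsch \cite{Hir74} and Montesinos \cite{Mon74}, any closed oriented 3-manifold can be presented as a simple branched cover of $S^3$ of degree 3, and hence of any degree $d\geq3$. Such a presentation is recorded by a \emph{$d$-colored link}: a diagram of the branch set, labelled by transpositions in $S_d$.

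One manifold has many presentations, and one would like to connect them by \emph{covering moves}, which alter the link but not the cover. The basic examples are Montesinos' local moves C and N \cite{Mon85}. There is also \emph{stabilization}, which adds a trivial sheet.

Piergallini found a complete set of moves in degree 3, consisting of C and three nonlocal moves II, III, IV \cite{Pie91}. He then showed that C and N are enough once a trivial fourth sheet is added, and asked what happens in higher degree \cite{Pie95}. Apostolakis \cite{Apo03} treated degree 4. Bobtcheva and Piergallini \cite{BP04, BP11} proved that C and N suffice in every degree at least 4, by developing a calculus of ribbon surfaces equivalent to Kirby calculus.

Mukherjea \cite{Muk25} returned to the 3-dimensional approach. Her moves II$_i$, III$_{i,j}$ and IV insert prescribed braids into a plat. They are drawn in \cite[Figure 1]{Muk25}, and for $d=3$ they are Piergallini's moves. We reprove the main theorem of that paper, in the following form.

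\begin{theorem}\label{thm:main}
Let $d\geq3$, and let $L_1$ and $L_2$ be $d$-colored plats whose branched covers are the same closed oriented 3-manifold. Then $L_1$ can be changed into $L_2$ by colored isotopy and finitely many moves C, N, II$_i$, III$_{i,j}$ and IV, each of which takes a plat to a plat. If $d\geq4$, only C and N are needed.
\end{theorem}

The last sentence also gives \cite[Theorem 1.2]{Muk25}. The proof in \cite{Muk25} starts from the generators of the liftable braid group found by Wajnryb and Wi\'sniowska-Wajnryb \cite{WW12}. It adapts them to a standard coloring, computes their lifts, finds normal generators for the kernel of the lifting homomorphism, and realizes these by moves. We replace all of this by an elementary proof of the next statement.

\begin{theorem}\label{thm:reduce}
Let $d\geq4$. Every $d$-colored link can be changed into the stabilization of a $(d-1)$-colored link by colored isotopy, two moves C, and finitely many moves N.
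\end{theorem}

We quote Piergallini's two results on 3-fold covers (Theorem~\ref{thm:pie}) and do not reprove them. The first is the case $d=3$ of Theorem~\ref{thm:main}. The proof in \cite{Muk25} also rests on the degree 3 theory, through \cite{BW85} and \cite{Pie91}. The problem solved there is the passage to $d\geq4$, and that passage is proved here in full.

Apart from the count of moves C, the possibility of reducing to degree 3 is known. It follows from \cite{BP04} by way of ribbon surfaces, and it is deduced from \cite{WW12} in \cite[\S3.3]{Muk25}. Our contribution is the direct proof, several ingredients of which have precedents. The region labels below are shadow colorings (see \cite{CKS01}), and the same region permutations are used for 4-fold covers in \cite{Hat26}. Region colors of a different kind are eliminated by Reidemeister moves in \cite{MOY25}. The local replacement in Lemma~\ref{lem:ring} is the auxiliary move of \cite[\S3.4]{Muk25}, where it is used following \cite{Pie95}. Removing a label by passing a stabilizing component across a diagram is in the spirit of the reduction functors of \cite{BP11}.

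\subsubsection*{Organization}
Section~\ref{sec:prelim} fixes notation and states the quoted results. Section~\ref{sec:outline} describes the plan, Section~\ref{sec:reduce} proves Theorem~\ref{thm:reduce}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Colored links and covering moves}

View $S^3$ as the suspension of $S^2$. Diagrams are drawn on $S^2$ as seen from the upper pole, which is the basepoint. The crossings cut the projection of a link into \emph{edges}. The components of the complement of the projection are \emph{regions}.

The \emph{color} of an edge is the monodromy of the meridian that reaches it straight from the upper pole. It is a transposition. At a crossing whose overstrand has color $t$, the two edges of the understrand have colors $u$ and $tut$ for some $u$. All covers are connected, so the colors act transitively and therefore generate $S_d$.

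Let $\sigma$ be the crossing of two braid strands in which the left one passes over the right. For distinct $i,j,k,l$, the local moves are the following replacements, in either direction:
\[
\text{C}:\ \sigma^3\leftrightarrow 1\ \text{ on strands colored }(i\ j),(j\ k);
\qquad
\text{N}:\ \sigma^2\leftrightarrow 1\ \text{ on strands colored }(i\ j),(k\ l).
\]
Thus N switches a crossing between disjoint colors. Both moves preserve the oriented cover \cite{Mon85}. We write $L\sim L'$ if $L$ and $L'$ are related by colored isotopy and moves C and N.

The stabilization $SK$ of a $(d-1)$-colored link $K$ is the union of $K$ with a split unknot colored $(i\ d)$, where $i<d$. It has the same cover as $K$. Up to colored isotopy it does not depend on $i$: carrying the small unknot around a loop in the complement of $K$ changes $i$ by the monodromy of that loop. Isotopies and local moves of $K$ can avoid a small ball containing the unknot, so
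\begin{equation}\label{eq:stab}
K\sim K'\quad\Longrightarrow\quad SK\sim SK'.
\end{equation}

\subsection{Covers of degree 3}

\begin{theorem}[Piergallini]\label{thm:pie}
Let $K_1$ and $K_2$ be 3-colored links with the same oriented cover.
\begin{itemize}
\item[(a)] \cite{Pie91} They are related by colored isotopy, move C, and the moves II, III, IV on plats.
\item[(b)] \cite[Theorem A]{Pie95} Their stabilizations to degree 4 satisfy $SK_1\sim SK_2$.
\end{itemize}
\end{theorem}

\subsection{Labels of regions}

Number the $d$ points over the lower pole arbitrarily. A suspension arc through a region $R$ runs from the upper pole to the lower pole and misses the link. Lifting it gives a permutation $g_R\in S_d$. If an edge colored $t$ separates $R$ from $R'$, then
\begin{equation}\label{eq:rule}
g_{R'}=g_R\,t,
\end{equation}
where permutations are composed as functions. Define the \emph{entry label} and the \emph{exit label} of $R$ by
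\[
a(R)=g_R^{-1}(d),\qquad b(R)=g_R(d).
\]
Call $R$ \emph{bad} if $g_R$ fixes $d$, and \emph{good} otherwise. So $R$ is bad exactly when $a(R)=d$, and exactly when $b(R)=d$. Call a transposition, or an edge of that color, \emph{light} if it fixes $d$, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:labels}
In any $d$-colored diagram:
\begin{itemize}
\item[(a)] Suppose one side of an edge is bad. If the other side is bad, the edge is light. If the other side is good, with entry label $j$, the edge has color $(j\ d)$.
\item[(b)] If an edge colored $(i\ d)$ has good regions on both sides, these have the same entry label, and it is neither $i$ nor $d$.
\item[(c)] At most three different exit labels appear around a crossing.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:rule}, $a(R')=t(a(R))$. This gives (a) and (b). The permutations of the four regions at a crossing lie in one coset $g\langle t,u\rangle$, where $t$ and $u$ are transpositions. The orbit of $d$ under $\langle t,u\rangle$ has at most three elements, which gives (c).
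\end{proof}

\subsection{Conventions}

\begin{itemize}
\item We regard $g$, $a$ and $b$ as locally constant functions on the complement of the projection. A Reidemeister move, a move C or a move N made inside a disk changes no color or label outside that disk.

\item To \emph{pull a finger} from an edge colored $t$ is to push a short piece of the edge along a simple path, over everything it meets. This colored isotopy replaces $g$ by $gt$ on the thin strip swept out, and changes $g$ nowhere else. If $t$ is light, \emph{the function $b$ does not change}.

\item We start from a diagram in which every transposition is the color of some edge. One exists because the monodromy is onto $S_d$: each transposition is the monodromy of some meridian, and we can pull the link back along the tail of that meridian until it is near the upper pole. Fingers, and the isotopy of Lemma~\ref{lem:paint}, leave part of every edge with its old color. So this property lasts as long as we need it.

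\item Auxiliary arcs and disks in $S^2$ are in general position with respect to the diagram.
\end{itemize}

\section{Proofs}

\subsection{Outline}\label{sec:outline}

The proof of Theorem~\ref{thm:reduce} has three steps.
\begin{enumerate}
\item Remove all bad regions by isotopy (Sections~\ref{sec:paint} and \ref{sec:good}). This is the only step that uses $d\geq4$.
\item With two moves C, create a small circle $U$ whose inside is bad (Section~\ref{sec:ring}).
\item Expand $U$ across the whole of $S^2$ by isotopy and moves N (Section~\ref{sec:sweep}). Every edge it passes becomes light, and $U$ ends as the stabilizing unknot.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:reduce}}\label{sec:reduce}

\subsubsection{Painting a disk}\label{sec:paint}

\begin{lemma}\label{lem:paint}
Let $E\subset S^2$ be a closed disk whose boundary meets a good region. Suppose that $k\neq d$ is not a value of $b$ on $E$. Then a colored isotopy changes $b$ from $d$ to $k$ on the bad part of $E$, and changes $b$ nowhere else.
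\end{lemma}

We call this \emph{painting $E$ with $k$}.

\begin{proof}
Choose $x\in\partial E$ in a good region $R$. Since $g_R(d)\notin\{k,d\}$, the transposition
\[
t=g_R^{-1}\,(k\ d)\,g_R
\]
is light. Pull a finger colored $t$ to $x$, arriving from outside $E$. Lower its tip along the suspension arc through $x$ until it is beneath the whole link. There, spread it out until it fills $E$.

The disk swept out by this isotopy consists of a strip above the old link, a vertical piece at $x$, and a copy of $E$ below the old link. A suspension arc through the strip picks up the factor $t$ before it reaches the old link. One through $E$ picks up a fixed transposition $\tau$ after it leaves the old link. Thus $g$ becomes $gt$ on the strip, $\tau g$ on $E$, and $\tau gt$ where the two overlap.

Near $x$ the strip and $E$ belong to a single region. Hence $\tau g_R=g_Rt$, that is, $\tau=(k\ d)$. As $t$ fixes $d$, the only effect on $b$ is to exchange the values $k$ and $d$ on $E$, and $k$ was not present there.
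\end{proof}

\subsubsection{Removing the bad regions}\label{sec:good}

\begin{lemma}\label{lem:good}
If $d\geq4$, every $d$-colored link has a diagram with no bad regions.
\end{lemma}

\begin{proof}
Let $X$ be the closure of the union of the bad regions. There is a heavy edge, so $X\neq S^2$ by Lemma~\ref{lem:labels}(a). Painting $E$ replaces $X$ by the closure of $X\setminus E$. We will paint with $1$, $2$ and $3$, all of which differ from $d$. Every disk that we paint will reach outside $X$ along its boundary, as Lemma~\ref{lem:paint} requires.

Say that a value \emph{occurs at} a point if it is the exit label of a region whose closure contains the point. The value $d$ occurs at every point of $X$. Lemma~\ref{lem:labels}(c) therefore gives:
\begin{itemize}
\item[($*$)] At most two of $1,2,3$ occur at any point of $X$, and at most one occurs if the point is not a crossing.
\end{itemize}

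\emph{First we cut $X$ into disks.} The set $X$ is a surface except at crossings where exactly two opposite corners are bad. By ($*$), we can paint a small disk around each such crossing. Now $X$ is a compact planar surface. Choose disjoint proper arcs that cut it into disks and do not end at crossings. Along one such arc the only values that occur are $d$ and one further value at each end. So a thin neighborhood of the arc can be painted with one of $1,2,3$. After doing this for each arc, $X$ is a disjoint union of closed disks.

\emph{Next we separate a component $\Delta$ of $X$ from the value $3$.} Let $Y\subset\partial\Delta$ be the set of points of $\Delta$ at which $3$ occurs. It is either the whole circle or a finite union of points and closed arcs. By ($*$), the values $1$ and $2$ occur on $Y$ at only finitely many points, and never both at the same point. Call these points special.

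Cover each component of $Y$ by the interiors of a chain of short closed intervals in $\partial\Delta$. Only consecutive intervals should meet, and each special point should lie in just one interval. Number the intervals of each chain alternately $1$ and $2$, so that no interval contains a point at which its own number occurs. This can be done: a special point prescribes the number of its interval, and between two special points we may use either an odd or an even number of intervals. If $Y$ is a circle without special points, use an even number in all.

Thicken the intervals to thin rectangles straddling $\partial\Delta$, and paint each rectangle with its number. Rectangles that meet have different numbers, so Lemma~\ref{lem:paint} applies at every stage.

\emph{Finally we paint the rest of $\Delta$.} What remains of $\Delta$ is a disk that misses $Y$, so $3$ occurs at none of its points. Paint a slightly larger disk with $3$. This removes $\Delta$ and leaves the other components of $X$ unchanged. Repeat until $X$ is empty.
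\end{proof}

\subsubsection{Making a ring}\label{sec:ring}

Call a component $U$ of a colored link diagram a \emph{ring} if its projection is a simple closed curve, all regions on one side of this curve are bad, and all regions on the other side are good. We call the bad side the \emph{inside}.

\begin{lemma}\label{lem:ring}
A diagram with no bad regions can be changed into a diagram with a ring by colored isotopy and two moves C.
\end{lemma}

\begin{proof}
Choose a heavy edge, say of color $(i\ d)$. By Lemma~\ref{lem:labels}(b), both of its sides have the same entry label $j\notin\{i,d\}$. Pull a finger colored $(i\ j)$ until its tip faces this edge. The finger is light, so it creates no bad region.

In a small box we now see a cup colored $(i\ j)$ hanging from the top side, and a cap colored $(i\ d)$ standing on the bottom side. The region between them has entry label $j$, so the region within the cup has entry label $i$.

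Push the cap over the cup by a Reidemeister II move. To describe the result, number four strand positions $1$ to $4$, let $\sigma_m$ be the crossing $\sigma$ in positions $m,m+1$, and let $\cap$ and $\cup$ be a cap and a cup joining positions $2$ and $3$. Read down the page, the box contains the tangle on the left below. Just after the cap the four colors are $(i\ j),(i\ d),(i\ d),(i\ j)$, so two moves C give the tangle on the right:
\[
\cap\ \ \sigma_1^{-1}\sigma_3\ \ \cup
\qquad\longrightarrow\qquad
\cap\ \ \sigma_1^{2}\,\sigma_3^{-2}\ \ \cup .
\]

The cap and cup now belong to a closed component $U$, which projects to a simple closed curve and encircles the other two strands. Going down the page, each of these strands passes first over $U$ and then under it.

Every region outside $U$ reaches the complement of the box. It therefore keeps its label and is good. There are three regions inside $U$. The middle one lies across the cap, colored $(i\ d)$, from the region with entry label $i$. So it is bad. The other two are separated from it by edges colored $(i\ j)$, so they are bad too.
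\end{proof}

\subsubsection{Sweeping the ring across the diagram}\label{sec:sweep}

\begin{lemma}\label{lem:sweep}
A $d$-colored link whose diagram has a ring can be changed into a stabilization by colored isotopy and moves N.
\end{lemma}

\begin{proof}
Let $U$ be the ring and $K$ the rest of the link. By Lemma~\ref{lem:labels}(a), every edge of $K$ inside $U$ is light. Also, each edge of $U$ has color $(j\ d)$, where $j$ is the entry label of the adjacent outside region.

Moves N allow us to impose the following rule whenever we wish:
\begin{itemize}
\item[($**$)] At a crossing of $U$ with $K$, the ring passes over if the outside edge of $K$ is heavy, and under if it is light.
\end{itemize}
Indeed, the inside edge is light. If the outside edge is heavy, then $K$ changes color at the crossing, so $U$ passes over. If the outside edge is light and $U$ passes over, then conjugation by $(j\ d)$ takes a light color to a light color. This happens only when that color is disjoint from $(j\ d)$, and then N switches the crossing.

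Now move the projection of $U$ steadily outward, shrinking its outside to a small disk that misses the projection of $K$. For a generic such motion, the projection of the link changes by finitely many events of three kinds. We impose ($**$) before each event and realize the event by moves. Outside regions keep their labels throughout. So $U$ remains a ring provided that each new inside region is bad.

\smallskip
\emph{(1) The ring runs into an edge of $K$.} Use a Reidemeister II move, passing $U$ under the edge if it is light and over it if it is heavy. In the second case, let the edge have color $(i\ d)$. By Lemma~\ref{lem:labels}(b), the ring has color $(j\ d)$ with $j\neq i$, so the piece of the edge that is now inside has color $(i\ j)$. In both cases that piece is light. Hence the new inside bigon is bad.

\smallskip
\emph{(2) An outside bigon between $U$ and $K$ disappears.} By ($**$), the ring is over at both of its corners or under at both. This is a Reidemeister II move, and it creates no region.

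\smallskip
\emph{(3) The ring passes a crossing $c$ of $K$.} Just before the event there is an outside triangle with one side on $U$, one side $o$ on the overstrand of $c$, and one side $u$ on the understrand. A Reidemeister III move is available as soon as one of the three strands lies over both of the others.
\begin{itemize}
\item If $o$ is light, it lies over both of the others by ($**$).
\item If $o$ and $u$ are both heavy, $U$ lies over both by ($**$).
\item If $o$ is heavy, $u$ is light, and their colors are disjoint, switch $c$ by N. This gives the first case.
\item Otherwise $o$ has color $(i\ d)$ and $u$ has color $(i\ k)$, for some $k\neq d$. Beyond $c$, the understrand then has color $(k\ d)$. Let $j$ be the entry label of the triangle. All four regions at $c$ are good. By Lemma~\ref{lem:labels}(b), $j\notin\{i,d\}$, and the region across $o$ also has entry label $j$. That region borders the edge colored $(k\ d)$, so $j\neq k$ as well. Thus the color $(j\ d)$ of $U$ is disjoint from the color of $u$. One move N puts $U$ over both strands.
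\end{itemize}
The Reidemeister III move creates one region, a triangle inside $U$. Its side on the overstrand of $c$ has the color that this strand had inside $U$ before the move. That color is light, and across this side lies an old inside region. Hence the new triangle is bad.

\smallskip
At the end of the motion, $U$ is a split unknot with a heavy color, and every edge of $K$ is inside $U$ and so is light. Since the cover is connected, the colors of $K$ act transitively on $\{1,\dots,d-1\}$. The link is therefore $SK$.
\end{proof}

Lemmas~\ref{lem:good}, \ref{lem:ring} and \ref{lem:sweep}, applied in this order, prove Theorem~\ref{thm:reduce}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $d=3$, apply Theorem~\ref{thm:pie}(a).

Let $d\geq4$. By Theorem~\ref{thm:reduce}, \eqref{eq:stab} and induction on $d$, there are 3-colored links $K_1$ and $K_2$ with
\[
L_1\sim S^{d-3}K_1,\qquad L_2\sim S^{d-3}K_2,
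\]
where $S^{d-3}$ denotes $d-3$ successive stabilizations. The links $K_1$ and $K_2$ have the same oriented cover, so $SK_1\sim SK_2$ by Theorem~\ref{thm:pie}(b). Applying \eqref{eq:stab} a further $d-4$ times gives
\[
L_1\sim S^{d-3}K_1\sim S^{d-3}K_2\sim L_2 .
\]

It remains to see that each move C or N can be made on a plat. Draw the link in the plane so that the move takes place in a box containing a 2-strand braid, and so that height is a Morse function on the link. Pull every local maximum up to the top of the page and every local minimum down to the bottom, along monotone paths that avoid the box. This is a colored isotopy. For either filling of the box the result is a plat, and the box is part of its braid. \qed

\end{document}
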